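\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\cod}[1]{\ulcorner #1\urcorner}
\newcommand{\True}{\mathbf{T}}
\newcommand{\False}{\mathbf{F}}

\title{Recursively enumerable lambda theories\\ without the fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A $\lambda$-theory has the fixed point property if every closed term has either one or infinitely many closed fixed points in it. None of the theories known to lack this property is recursively enumerable (r.e.). This leaves open whether, like the range property, it holds in every r.e.\ theory. We show that it does not. For every $n\geq 1$ there is a $\lambda$-theory, axiomatized by a single equation, in which some closed term has exactly $n$ fixed points, even if open fixed points are counted. Moreover, every non-empty r.e.\ set of closed normal forms is the set of fixed points of a closed term in some consistent r.e.\ theory. In the opposite direction, every consistent r.e.\ theory has a consistent r.e.\ extension above which all r.e.\ theories have the property.
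\end{abstract}

\section{Introduction}

Every term of the untyped $\lambda$-calculus has a fixed point. How many it has depends on the $\lambda$-theory modulo which they are counted. A constant function has one, and in a consistent theory the identity has infinitely many. A $\lambda$-theory has the \emph{fixed point property} (FPP) if these are the only possibilities for the closed fixed points of a closed term.

Intrigila and Biasone \cite{IB} raised the question for the least theory $\lambda\beta$, and proved the dichotomy for terms having a fixed point in normal form. Their question is Problem~25 of the TLCA list \cite{TLCA}. Intrigila and Statman \cite{IS} extended it to arbitrary $\lambda$-theories. They built an r.e.\ theory with the FPP, and two theories in which some term has exactly two fixed points. Neither of the latter is r.e. Manzonetto, Polonsky, Saurin and Simonsen \cite{MPSS} proved that the dichotomy holds in $\lambda\beta$ when open fixed points are counted, and that the FPP fails in every consistent sensible theory. Such theories are never r.e.\ either. To our knowledge the following question has remained open:
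\begin{center}
\emph{Does every r.e.\ $\lambda$-theory have the fixed point property?}
\end{center}

There is a good reason to expect a positive answer. In an r.e.\ theory the \emph{range} of a closed term is always a singleton or infinite \cite[Ch.~17]{Bare}. Berline, Manzonetto and Salibra \cite{BMS} used the underlying argument to show that many effective models cannot have an r.e.\ theory. A set of terms made of finitely many classes of an r.e.\ theory is r.e. If it is also co-r.e., then Visser's finite intersection property \cite{Vi} forces it to be trivial.

In this paper we carry this argument over to fixed points, which are not studied in \cite{BMS}. It yields the FPP as soon as any two fixed points belong to a computable family of fixed points. It also tells us what a counterexample must be: a splitting of the fixed points of a term into r.e.\ pieces, of a kind that the set of all terms does not admit. We show that such splittings exist.

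Our main results are these.
\begin{enumerate}
\item Every consistent r.e.\ $\lambda$-theory has a consistent r.e.\ extension all of whose r.e.\ extensions have the FPP (Theorem~\ref{positive}).
\item For every $n\geq 1$ there is a consistent $\lambda$-theory, axiomatized by one equation, in which a closed term has exactly $n$ fixed points (Theorem~\ref{finite}).
\item For every non-empty r.e.\ set $X$ of closed $\beta$-normal forms there is a consistent r.e.\ $\lambda$-theory in which the fixed points of a closed term are exactly the elements of $X$ (Theorem~\ref{prescribed}).
\end{enumerate}
The second result answers the question negatively. In the second and third results open fixed points are counted too. Thus neither the dichotomy of \cite{IB} nor that of \cite{MPSS} extends to r.e.\ theories. The case of $\lambda\beta$ itself is not addressed here. Shavrukov \cite{Sh} described the sets of fixed points of computable endomorphisms of r.e.\ equivalence relations such as $\beta$-conversion. Those maps may inspect the code of their argument, and need not be $\lambda$-definable.

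The main difficulty is to recognize, in finite time, that a fixed point $M$ of a term $G$ is \emph{not} equal to a given fixed point $b$. After all, $M$ might compute $G(G(\cdots(Gb)\cdots))$ for a very long time. We solve this with a non-crossing theorem for reductions (Theorem~\ref{noncrossing}), which bounds the number of layers by the size of a common reduct of $M$ and $GM$. Its proof adds weights to the classical tracking of origins along reductions \cite{BKV}. Our consistency proofs use Church--Rosser extensions of $\beta$-reduction, a method due to Mitschke \cite[Section~15.3]{Bare} and developed in \cite{BI}.

\section{Preliminaries}

\subsection{Lambda terms and lambda theories}

Our general reference is \cite{Bare}. We write $\Lambda$ for the set of $\lambda$-terms, $\equiv$ for syntactic identity, and $|M|$ for the number of nodes in the syntax tree of $M$. An \emph{instance} of $M$ is a term $M\sigma$, where $\sigma$ is a substitution. We put
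\[
\True\equiv\lambda xy.x,\qquad \False\equiv\lambda xy.y,\qquad \Omega\equiv(\lambda x.xx)(\lambda x.xx),\qquad N^+\equiv\lambda zu.uN.
\]
The numerals are $\num0\equiv\lambda zu.z$ and $\num{n+1}\equiv\num n^+$. The numeral of the G\"odel number of $Q$ is denoted by $\cod Q$.

A \emph{$\lambda$-theory} is a congruence $\cT$ on $\Lambda$ containing $\beta$-conversion. A \emph{fixed point} of $F$ in $\cT$ is a term $M$ with $FM=_\cT M$. Fixed points are always counted modulo $\cT$. The consistent theory obtained by equating all unsolvable terms is denoted by $\mathcal H$.

\subsection{Co-r.e.\ sets and easy terms}

We need two results of Visser \cite{Vi}; see also \cite[Ch.~17]{Bare}.

\begin{theorem}\label{visser}
\begin{itemize}
\item[(i)] Any finitely many non-empty co-r.e.\ subsets of $\Lambda$ which are closed under $\beta$-conversion have a common element.
\item[(ii)] For every consistent r.e.\ $\lambda$-theory $\cT$ there is a closed term $U$ such that $\cT+\{U=V\}$ is consistent for every closed $V$.
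\end{itemize}
\end{theorem}

\subsection{Loops and $\delta$-systems}

All our counterexamples use the same closed term $G$. Put
\[
W\equiv\lambda nw.\,w\,n^+w,\qquad L[N]\equiv WNW,\qquad G\equiv L[\num0].
\]
Then $L[N]\to_\beta(\lambda w.wN^+w)W\to_\beta L[N^+]$. We use three names.
\begin{itemize}
\item A \emph{loop} is a term $WNW$ or $(\lambda w.wN^+w)W$. Its \emph{counter} is $N$.
\item A \emph{head} is a loop whose counter is a numeral, that is, a reduct of $G$.
\item A \emph{call} is an application $PN$ in which $P$ is a loop.
\end{itemize}
Loops are closed under substitution and $\beta$-reduction, so a call never becomes a $\beta$-redex. A call occurring in a loop lies in its counter. In particular, heads contain no calls.

\begin{definition}
A \emph{$\delta$-system} consists of a set $X$ of \emph{values}, a distinguished value $b_0$, and a set $R$ of calls. The values are either all closed $\beta$-normal forms, or all of the form $\Omega\num i$. The reduction $\to$ of the system is the contextual closure of $\beta$ and the rules
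\[
\begin{array}{lll}
(\delta_1)\quad& Pb\to b &\quad\text{for $P$ a head and $b\in X-\{b_0\}$},\\
(\delta_2)& Z\to b_0 &\quad\text{for $Z\in R$}.
\end{array}
\]
The system is \emph{regular} if $R$ is closed under substitution and under steps taking place strictly inside its elements, and contains no $\delta_1$-redex.
\end{definition}

The conversion generated by $\to$ is a $\lambda$-theory, the \emph{theory of the system}. A value contains no call, is not a redex, and reduces only to itself.

In a regular system, residuals of redexes are redexes. Developments are finite and have a unique result, as in the pure calculus, since $\delta$-steps only erase residuals. An \emph{elementary diagram} is formed by contracting one of two redexes of a term and then the residuals of the other, in both orders.

\begin{lemma}\label{cr}
In a regular system, any two reductions from the same term can be completed to a common reduct by finitely many elementary diagrams. In particular, distinct values are not convertible, and neither are distinct $\beta$-normal forms.
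\end{lemma}

\begin{proof}
For two $\beta$-reductions this is classical \cite[Ch.~12]{Bare}. A $\delta$-redex remains a $\delta$-redex, with the same contractum, under substitution and under inner steps. By regularity only one rule applies to it. A $\delta$-step duplicates nothing, so after it any other redex has at most one residual. Hence the tiling of a $\delta$-reduction against a $\beta$- or $\delta$-reduction terminates. Now cut the given reductions into blocks of these two kinds. \qed
\end{proof}

\begin{definition}\label{certified}
A term $M$ is \emph{certified} in a $\delta$-system if there are terms $N,N'$, heads $P,P_1,\dots,P_k$ with $k>|N|$, and reductions
\[
M\red N,\qquad M\red PN,\qquad N\red P_1(P_2(\cdots(P_kN')\cdots)).
\]
These three reductions form a \emph{certificate} for $M$.
\end{definition}

Clearly a certified term is a fixed point of $G$ in the theory of the system.

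\begin{lemma}\label{complete}
In a regular system, every fixed point $M$ of $G$ which is not convertible to a value is certified.
\end{lemma}

\begin{proof}
Take a common reduct of $GM$ and $M$. The root of $GM$ is not contracted, since this would produce a value. So the common reduct is $PN$, where $P$ is a head and $M\red N$. Now $N$ is again a fixed point not convertible to a value. Repeating the argument $|N|+1$ times gives the third reduction. \qed
\end{proof}

\section{Theories with the fixed point property}

In this section we apply the argument of \cite{BMS} to fixed points.

\begin{lemma}\label{family}
Let $\cT$ be an r.e.\ $\lambda$-theory, and let $g:\Lambda\to\Lambda$ be a computable map such that $Q=_\beta Q'$ implies $g(Q)=_\cT g(Q')$. If $g$ takes finitely many values modulo $\cT$, then it takes only one.
\end{lemma}

\begin{proof}
The non-empty inverse images of $\cT$-classes form a finite partition of $\Lambda$ into r.e.\ sets closed under $\beta$-conversion. Each of them is therefore co-r.e. By Theorem~\ref{visser}(i) any two of them meet. \qed
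\end{proof}

\begin{theorem}\label{positive}
Every consistent r.e.\ $\lambda$-theory $\cT$ has a consistent r.e.\ extension $\cT'$ such that every r.e.\ $\lambda$-theory containing $\cT'$ has the FPP.
\end{theorem}

\begin{proof}
Let $U$ be given by Theorem~\ref{visser}(ii). We obtain $\cT'$ by adding to $\cT$ the following r.e.\ set of equations, where $Q,Q'\in\Lambda$ and $Q=_\beta Q'$:
\begin{gather*}
U\cod\True=\True,\qquad U\cod\False=\False,\qquad U\cod Q=U\cod{Q'},\\
f(U\cod Q\,x\,y)=U\cod Q\,(fx)(fy).
\end{gather*}
A finite subset mentions finitely many terms $Q$. Choose a closed $V$ such that, for each of them, $V\cod Q=_\beta\True$ if $Q=_\beta\True$, and $V\cod Q=_\beta\False$ otherwise. The finite subset follows from $U=V$. Hence $\cT'$ is consistent.

Suppose that $F$ has finitely many closed fixed points in an r.e.\ extension of $\cT'$, and let $A,B$ be two of them. Every term $g(Q)\equiv U\cod Q AB$ is a closed fixed point of $F$. By Lemma~\ref{family}, $A=g(\True)=g(\False)=B$. \qed
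\end{proof}

Conversely, a term with finitely many fixed points in an r.e.\ theory has its fixed points split into r.e.\ classes. Suppose that we postulate finitely many fixed points $b$ of $G$ and want to merge all the others. The terms different from every $b$ form a co-r.e.\ set, and we must enumerate the fixed points in this set. Lemma~\ref{complete} proposes an enumeration. It remains to show that it never lists a term equal to one of the $b$.

\section{Threads}\label{threads}

In this section we prove that a certified term is not convertible to any value other than $b_0$. We fix a regular system and a value $b\not\equiv b_0$. Let $\Lambda_b$ be the set of terms convertible to $b$. By Lemma~\ref{cr} they all reduce to $b$.

The idea is as follows. A term of $\Lambda_b$ builds some layers $G(G(\cdots b))$, which $\delta_1$ then removes. We trace the final $b$ back to the initial term, and record how many layers each node above it is responsible for.

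\begin{definition}
A \emph{thread} in a term is a path from its root down to some node, called the \emph{end}, with a natural number, the \emph{weight}, attached to each node of the path. The \emph{interval} of a node of the path is $[p,q]$, where $p$ is the sum of the weights strictly above it and $q-p$ is its own weight. A \emph{gap} is the interval of a node of weight at least $2$.
\end{definition}

Let $M\to M'$ contract $\Delta$ to $\Delta'$. The \emph{pull-back} to $M$ of a thread in $M'$ is defined by cases. Weights which are not mentioned are kept.
\begin{itemize}
\item[(a)] The path does not reach the root of $\Delta'$. Then the thread is unchanged.
\item[(b)] $\Delta\equiv(\lambda y.A)B$, and the end is a node of $A[y:=B]$ outside the substituted copies of $B$. The new path goes through the root of $\Delta$ and through $\lambda y$, both with weight $0$, and continues in $A$ as before.
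\item[(c)] $\Delta\equiv(\lambda y.A)B$, and the end lies in a substituted copy of $B$. The new path goes from the root of $\Delta$ directly to $B$, and continues there as before. The root of $\Delta$ receives the sum of the weights on the omitted part of the path.
\item[(d)] The step is $Pb\to b$, and the end is the root of this $b$ and has weight $0$. The new path goes through the root of $\Delta$, with weight $1$, and ends at the root of the argument $b$.
\item[(e)] In the remaining cases $\Delta$ is a $\delta$-redex. The new path ends at the root of $\Delta$, which receives the sum of the weights found in $\Delta'$.
\end{itemize}
The \emph{trivial} thread consists of the root alone, with weight $0$.

\begin{lemma}\label{canonical}
For $M\in\Lambda_b$, the pull-back of the trivial thread of $b$ is the same along all reductions $M\red b$.
\end{lemma}

\begin{proof}
Along a reduction $b\red b$ the trivial thread pulls back to itself. By Lemma~\ref{cr} it is therefore enough to check that the two sides of an elementary diagram have the same pull-back. If the two redexes are disjoint, the path reaches at most one of the two contracta, and the claim is clear. Otherwise one of them, $\Gamma$, lies strictly inside the other, $\Delta$. We may assume that the path reaches the position of $\Delta$.

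Suppose that $\Delta\equiv(\lambda y.A)B$ and that $\Gamma$ gives a step $B\to B'$. The path enters at most one copy of $B'$ in $A[y:=B']$. If it enters none, both sides apply (b). If it enters one, both sides pull back that part of the thread along $B\to B'$, and apply (c).

Suppose that $\Delta\equiv(\lambda y.A)B$ and that $\Gamma$ gives a step $A\to A'$. If the end lies outside the copies of $B$ in $A'[y:=B]$, both sides pull back along $A\to A'$ and apply (b). Otherwise the path consists of a path to an occurrence of $y$ in $A'$, followed by a path in $B$. Contracta of $\delta$-steps are closed, so only (a), (b) or (c) can apply to the first part. It pulls back to a path to an occurrence of $y$ in $A$ with the same total weight. Both sides give this weight to the root of $\Delta$, and keep the part in $B$.

Finally, suppose that $\Delta$ is a $\delta$-redex. The same case, (d) or (e), applies on both sides. The resulting path does not reach the position of $\Gamma$, so the step at $\Gamma$ has no effect. \qed
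\end{proof}

We call this thread \emph{the thread of $M$}, and we speak of the gaps of $M$. Its total weight is the \emph{weight} $w(M)$ of $M$. For every step $M\to M'$, the thread of $M$ is the pull-back of the thread of $M'$.

An application is \emph{ready} if steps strictly inside it turn it into a $\delta$-redex. By Lemma~\ref{cr}, readiness and the resulting value are invariant under inner reductions and inner expansions.

\begin{lemma}\label{basic}
Let $M\in\Lambda_b$.
\begin{itemize}
\item[(i)] If $M\to M'$, then $w(M')\leq w(M)\leq w(M')+1$. For a $\beta$-step, $w(M')=w(M)$.
\item[(ii)] If $M\to M'$, then every gap of $M'$ is contained in a gap of $M$. Every gap of $M$, except possibly the interval of the root of the contracted redex, is a gap of $M'$.
\item[(iii)] Suppose that $M\equiv PN$ is ready or is a call. Then $P$ reduces to a head and $N\in\Lambda_b$. The thread of $M$ consists of the root, with weight $1$, followed by the thread of $N$.
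\end{itemize}
\end{lemma}

\begin{proof}
Items (i) and (ii) are read off from (a)--(e). For (iii), a call can reach $b$ only through a $\delta$-step at its root, so $M$ is ready in both cases. Since $b\not\equiv b_0$, inner steps turn $M$ into $P'b$ with $P'$ a head. Pull back along $PN\red P'b\to b$. \qed
\end{proof}

We need a form of head reduction on which to do induction. Call $M\in\Lambda_b$ \emph{final} if it is ready, or if it reduces to $b$ without a step at the root. If $M$ is not final, write $M\equiv DB_1\cdots B_r$, where $D$ is the largest ready subterm on the left spine of $M$. If there is none, let $D$ be the $\beta$-redex at the bottom of the left spine, provided that it exists. We put
\[
M\mapsto D^*B_1\cdots B_r,
\]
where $D^*$ is the value to which $D$ reduces in the first case, and the contractum of $D$ in the second. The next proof is the usual separation of head steps from internal steps, as in \cite{Ta}.

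\begin{lemma}\label{head}
From every $M\in\Lambda_b$, finitely many $\mapsto$-steps lead to a final term.
\end{lemma}

\begin{proof}
The term $b$ is final. So it suffices to prove that, if $M'$ is a complete development of a set of marked redexes of $M$ and the claim holds for $M'$, then it holds for $M$. We use induction on the number of $\mapsto$-steps needed for $M'$.

As long as $M$ is not final and $D$ is a marked redex, contract $D$. This is a $\mapsto$-step, and the process stops because developments are finite. We may thus assume that $M$ is not final, and that $D$ is unmarked or does not exist.

No node of the left spine strictly above $D$ is a redex, and if $D$ does not exist then no node of the left spine is a redex. So the development preserves this part of the spine, and the readiness of its nodes. It makes no step at the root, hence $M'$ is not final either. Therefore $M'\mapsto M_1'$ for some $M_1'$. It follows that $D$ exists and that the subterm selected in $M'$ is its descendant. Then $M\mapsto M_1$, where $M_1'$ is a complete development of a set of redexes of $M_1$. The induction hypothesis applies. \qed
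\end{proof}

Two intervals $[p,q]$ and $[p',q']$ \emph{cross} if $p<p'<q<q'$ or $p'<p<q'<q$.

\begin{theorem}\label{noncrossing}
If $M\in\Lambda_b$ reduces to $N_1$ and to $N_2$, then no gap of $N_1$ crosses a gap of $N_2$.
\end{theorem}

\begin{proof}
Let $\mathcal G(M)$ be the set of all gaps of all reducts of $M$. We show that no two of its elements cross, by induction on $w(M)$ and then on the number of steps in Lemma~\ref{head}.

If $M$ reduces to $b$ without a step at the root, then $w(M)=0$ and $\mathcal G(M)$ is empty. If $M\equiv PN$ is ready, its reducts are $b$ and ready terms $P'N'$ with $N\red N'$. By Lemma~\ref{basic}(iii), $\mathcal G(M)$ is $\mathcal G(N)$ shifted by one, and $w(N)<w(M)$. So the induction hypothesis applies.

Otherwise $M\equiv DB_1\cdots B_r\mapsto M_1$. We claim that
\begin{equation}\label{inclusion}
\mathcal G(M)\subseteq\{\text{gaps of }M\}\cup\mathcal G(M_1).
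\end{equation}
Consider a reduction $M\red M'$. Until it contracts the descendant of $D$, all its steps take place strictly inside that descendant or inside the arguments. If it does contract the descendant, then $M'$ is a reduct of $M_1$, and its gaps are in $\mathcal G(M_1)$.

If it does not, then $M'\equiv D'B_1'\cdots B_r'$. When the root of $D'$ lies on the thread of $M'$, its interval equals that of the root of $D$ in $M$, because pulling back along these steps does not alter the thread at or above this node. It remains to show that the other gaps of $M'$ are in $\mathcal G(M_1)$.
\begin{itemize}
\item If $D$ is a $\beta$-redex, contract $D'$. The result is a reduct of $M_1$, and we apply Lemma~\ref{basic}(ii).
\item If $D$ is ready, then $r\geq1$. Reduce inside $D'$ to a $\delta$-redex and contract it. The result is a reduct of $M_1$. Case (d) cannot apply to the last step, for then the thread of $bB_1'\cdots B_r'$ would end at $b$. Indeed, if $b\equiv\Omega\num i$, this term is not in $\Lambda_b$. If $b$ is a closed normal form, then $bB_1'$ is a $\beta$-redex, and a thread pulled back along its contraction never ends at its abstraction. Hence (a) or (e) applies, and the path does not go strictly inside the $\delta$-redex. The steps inside $D'$ therefore leave the thread unchanged, and Lemma~\ref{basic}(ii) applies to the last step.
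\end{itemize}
This proves (\ref{inclusion}). No two elements of $\mathcal G(M_1)$ cross, by the induction hypothesis. By Lemma~\ref{basic}(ii), every element of $\mathcal G(M)$ is contained in a gap of $M$. Distinct gaps of $M$ have disjoint interiors, so no element of $\mathcal G(M)$ crosses a gap of $M$. \qed
\end{proof}

\begin{lemma}\label{count}
Suppose that $N\red P_1(\cdots(P_kN')\cdots)$, where the $P_i$ are heads and $k>|N|$. Then every instance $N\sigma\in\Lambda_b$ has a gap.
\end{lemma}

\begin{proof}
Apply $\sigma$ to the reduction. In each of its terms $Q\sigma$, call \emph{outer} the nodes lying outside the terms substituted by $\sigma$. By Lemma~\ref{basic}(iii), the outer nodes of the last term carry weight at least $k$. A pull-back leaves the weight of an outer node on its ancestor, or moves it to the root of the contracted redex. Both of these are outer. So the outer nodes of $N\sigma$ carry weight at least $k$. There are at most $|N|$ of them. \qed
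\end{proof}

\begin{corollary}\label{sound}
No instance of a certified term belongs to $\Lambda_b$.
\end{corollary}

\begin{proof}
Let $M,N,P$ be as in Definition~\ref{certified}, and suppose that $M\sigma\in\Lambda_b$. By Lemma~\ref{count}, $N\sigma$ has a gap $[p,q]$. By Lemma~\ref{basic}(iii), $[p+1,q+1]$ is a gap of $P(N\sigma)$. Since $q\geq p+2$, these two gaps cross. This contradicts Theorem~\ref{noncrossing}. \qed
\end{proof}

\section{Can a finitely axiomatized theory lack the property?}

In this section we give the counterexample with one axiom.

Fix $n\geq1$, and take the values $b_i\equiv\Omega\num i$ for $0\leq i<n$. For a closed term $E$, let $\cT_E$ be the $\lambda$-theory with the axioms
\begin{equation}\label{axioms}
Gb_i=b_i\quad(0<i<n),\qquad\qquad L[x](Exy)=b_0.
\end{equation}
They can be combined into one closed equation, by abstracting $x,y$ and forming tuples. Both sides of each axiom in (\ref{axioms}) are unsolvable, so $\cT_E\subseteq\mathcal H$. A conversion in $\cT_E$ consists of $\beta$-conversions and \emph{axiom steps}, each of which replaces one instance of a side of an axiom by the corresponding instance of the other side.

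Let $R_E$ be the set of calls equal to $b_0$ in $\cT_E$. The resulting $\delta$-system has theory $\cT_E$, and $R_E$ is closed under substitution and inner steps. We do not yet know that the system is regular.

Say that a certificate in this system has \emph{cost at most $c$} if each call that it contracts by $\delta_2$ can be converted to $b_0$ with at most $c$ axiom steps. Uniformly in $E$, we can compute a sequence $(M_j,c_j)_{j\in\mathbb N}$ which lists $(b_0,0)$ and all pairs $(M,c)$ such that $M$ has a certificate of cost at most $c$. Let $v_0,v_1,\dots$ list the variables. From $E$ we can then compute a closed term $E^*$ such that
\begin{equation}\label{enum}
E^*\num j\,V=_\beta G^{c_j}\bigl(M_j[v_0:=V\num0,\ v_1:=V\num1,\ \dots]\bigr)
\end{equation}
for all $j$ and $V$. By the second recursion theorem \cite[Section~6.5]{Bare} there is a closed $E$ with $E=_\beta E^*$. We fix such an $E$.

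The definition is circular, since a certificate for $M_j$ may use the instance of (\ref{axioms}) which concerns $M_j$ itself. The prefix $G^{c_j}$ in (\ref{enum}) is there to break this circle.

The \emph{base system} has the same values and $R=\emptyset$. It is regular. Fix $b\equiv b_i$ with $0<i<n$. Up to the end of Proposition~\ref{separate}, the set $\Lambda_b$, threads and weights refer to the base system. Call a term \emph{inert} if it is a call or is $b_0$.

\begin{lemma}\label{inert}
Let $C[Z]\in\Lambda_b$, where $C$ is a context with one hole and $Z$ is inert. Then one of the following holds:
\begin{itemize}
\item[(i)] $Z$ is a call, and some instance of $Z$ is in $\Lambda_b$ with weight at most $w(C[Z])$;
\item[(ii)] for every inert $Z'$, the term $C[Z']$ is in $\Lambda_b$ and has the same thread as $C[Z]$.
\end{itemize}
\end{lemma}

\begin{proof}
The values are not abstractions and reduce only to themselves, so $\delta_1$-steps can be postponed after $\beta$-steps. Hence $C[Z]$ $\beta$-reduces to a term $Q\equiv P_1(\cdots(P_kb)\cdots)$, where the $P_j$ are heads and $k=w(C[Z])$.

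Mark $Z$ and follow its outermost descendants along this reduction. They are $\beta$-reducts of instances of $Z$, so they are inert, and in particular are not abstractions. Thus each step either takes place inside a marked subterm, or contracts a redex whose application and abstraction both lie outside the marked subterms.

If a marked subterm survives in $Q$, it is one of the terms $P_j(\cdots(P_kb)\cdots)$, since $Q$ has no other inert subterm. This gives (i). Otherwise, omit the steps inside marked subterms, and perform the remaining steps on $C[Z']$. They lead to $Q$ again. In both reductions the pulled-back path never enters a marked subterm. So the omitted steps do not affect the thread, and the others affect it in the same way. This gives (ii). \qed
\end{proof}

\begin{lemma}\label{axiomstep}
Let $Q\in\Lambda_b$, and let $Q'$ be obtained from $Q$ by one axiom step. Then either $Q'\in\Lambda_b$ and $w(Q')\leq w(Q)+1$, or some term $E\num j\,V$ is in $\Lambda_b$ with weight less than $w(Q)$.
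\end{lemma}

\begin{proof}
A step using one of the axioms $Gb_l=b_l$ is a step of the base system or the reverse of one, and Lemma~\ref{basic}(i) applies. A step using the last axiom replaces an inert subterm by another, so we use Lemma~\ref{inert}. In case (ii) we are done. In case (i), some call $L[N](ENV)$ is in $\Lambda_b$ with weight at most $w(Q)$. By Lemma~\ref{basic}(iii), $L[N]$ reduces to a head, so $N$ reduces to a numeral $\num j$. By the same lemma, $ENV$ is in $\Lambda_b$ with weight less than $w(Q)$. So is its reduct $E\num j\,V$. \qed
\end{proof}

\begin{proposition}\label{separate}
No term $E\num j\,V$ belongs to $\Lambda_b$.
\end{proposition}

\begin{proof}
Otherwise choose one of least weight $m$, and put $(M,c)=(M_j,c_j)$. By (\ref{enum}) and Lemma~\ref{basic}, some instance $M\sigma$ is in $\Lambda_b$, and
\[
m=c+w(M\sigma).
\]
Since $b_0\notin\Lambda_b$, the term $M$ has a certificate of cost at most $c$. Let $N$ and $P$ be as in Definition~\ref{certified}. Call \emph{cheap} any instance of a call contracted by $\delta_2$ in this certificate.

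No cheap call is in $\Lambda_b$ with weight at most $w(M\sigma)$. Indeed, such a call converts to $b_0$ with at most $c$ axiom steps. By Lemma~\ref{axiomstep} and the minimality of $m$, this conversion would stay in $\Lambda_b$, with weights at most $m$. But $b_0\notin\Lambda_b$. Lemma~\ref{inert} now gives the following fact.
\begin{itemize}
\item[$(*)$] In a term of $\Lambda_b$ of weight at most $w(M\sigma)$, replacing a cheap call by $b_0$ gives a term of $\Lambda_b$ with the same thread.
\end{itemize}

The term $b_0$ is not an abstraction, occurs in no $\delta_1$-redex, and reduces only to itself. Hence the $\delta_2$-steps of the certificate can be postponed after the steps of the base system, and they then contract cheap calls. So $M$ has reducts $N_1$ and $N_2$ in the base system from which $N$ and $PN$, respectively, are obtained by replacing cheap calls by $b_0$. By $(*)$, the term $N\sigma$ is in $\Lambda_b$ and has the thread of $N_1\sigma$, while $P(N\sigma)$ has the thread of $N_2\sigma$.

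Postpone in the same way in the third reduction of the certificate. As heads do not contain $b_0$, the term $N$ reduces in the base system to some $P_1(\cdots(P_kN'')\cdots)$ with $k>|N|$. By Lemma~\ref{count}, $N\sigma$ has a gap $[p,q]$. Then $[p,q]$ is a gap of $N_1\sigma$, and $[p+1,q+1]$ is a gap of $N_2\sigma$. This contradicts Theorem~\ref{noncrossing}. \qed
\end{proof}

\begin{theorem}\label{finite}
For every $n\geq1$ there is a $\lambda$-theory $\cT\subseteq\mathcal H$, axiomatized by one equation, in which $G$ has exactly $n$ fixed points. Each of them is equal in $\cT$ to a closed term.
\end{theorem}

\begin{proof}
Take $\cT=\cT_E$. By Proposition~\ref{separate} and Lemma~\ref{axiomstep}, each set $\Lambda_{b_i}$ of the base system, with $0<i<n$, is closed under conversion in $\cT$. Hence $b_0,\dots,b_{n-1}$ are pairwise different in $\cT$. In particular $R_E$ contains no $\delta_1$-redex, and the system defined by $R_E$ is regular.

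Given $j$, choose $V$ with $V\num l=_\beta v_l$ for each free variable $v_l$ of $M_j$. Since $G=_\beta L[\num j]$, the last axiom and (\ref{enum}) give
\[
G^{c_j+1}(M_j)=_\cT b_0.
\]
For the pair $(b_0,0)$ this says that $Gb_0=_\cT b_0$. So all the $b_i$ are fixed points.

Let $M$ be any fixed point of $G$, open or closed. By Lemma~\ref{complete}, either $M$ is equal to a value or it is certified. In the second case $M\equiv M_j$ for some $j$, and $M=_\cT G^{c_j+1}(M)=_\cT b_0$. \qed
\end{proof}

\begin{corollary}
There is a finitely axiomatized, hence r.e., $\lambda$-theory without the FPP.
\end{corollary}

\section{Prescribing the fixed points}

In this section we show that the fixed points can be any given r.e.\ set of normal forms. Let $X$ be a non-empty set of closed $\beta$-normal forms, and fix $b_0\in X$. A $\delta$-step can now create $\beta$-redexes, so consistency needs a different argument. We first build a large system, without regard to effectivity, and then find an r.e.\ system inside it.

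We define sets $R_s$ of calls by induction on $s\in\mathbb N$, and write $\to_s$ for the corresponding reduction. Put $R_0=\emptyset$. Given $R_s$, let $S_s$ be the largest set $S$ of terms with the following property:
\begin{itemize}
\item[$(\dagger)$] if $N\in S$, then $N\red_s b_0$, or $N\red_s PN'$ for some head $P$ and some $N'\in S$.
\end{itemize}
Put $R_{s+1}=\{PN: P\text{ is a head and }N\in S_s\}$. By induction, both sequences are increasing.

A term is \emph{$s$-safe} if none of its instances reduces by $\to_s$ to a value other than $b_0$. Such terms are closed under substitution and under $\to_s$. An \emph{$s$-cut} replaces by $b_0$ a subterm $PN$, where $P$ is a head and $N$ is $s$-safe.

\begin{lemma}\label{stages}
For every $s$:
\begin{itemize}
\item[(i)] the system defined by $R_s$ is regular;
\item[(ii)] $S_s$ consists of $s$-safe terms, and is closed under substitution, under $\to_s$ and under $s$-cuts.
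\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $s$. Item (i) is trivial for $s=0$. For $s>0$ it follows from (ii) for $s-1$, because every $\to_s$-step is a $\to_{s-1}$-step or an $(s-1)$-cut.

For (ii), the set of instances of elements of $S_s$ satisfies $(\dagger)$. So $S_s$ is closed under substitution.

Suppose that some $N\in S_s$ reduces to a value $b\not\equiv b_0$, and choose such an $N$ of least weight in $\Lambda_b$. By $(\dagger)$ and Lemma~\ref{cr}, $N\red_s PN'$ with $N'\in S_s$. By Lemma~\ref{basic}, $N'$ is in $\Lambda_b$ and has smaller weight, a contradiction. Hence the elements of $S_s$ are $s$-safe.

Let $N\in S_s$ and $N\red_s N^*$. If $N\red_s b_0$, then $N^*\red_s b_0$. If $N\red_s PN'$ with $N'\in S_s$, take a common reduct of $N^*$ and $PN'$. It is either a value, which is $b_0$ by safety, or a term $P'N''$ with $P'$ a head and $N'\red_s N''$. So the set of reducts of elements of $S_s$ satisfies $(\dagger)$, and $S_s$ is closed under $\to_s$.

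Next consider a $\to_s$-step and an $s$-cut from the same term. We check that they can be joined by several $s$-cuts after the step, and at most one $\to_s$-step after the cut. This is clear if they are at disjoint positions. There are four other cases.
\begin{itemize}
\item The step is strictly inside the cut subterm. That subterm can still be cut afterwards.
\item The cut is inside the contracted $\beta$-redex. The residuals of the cut subterm are instances of it, and can be cut.
\item The cut is strictly inside the contracted $\delta$-redex. Heads and values contain no calls, so this redex is $PN\in R_s$, with $s>0$, and the cut is in $N\in S_{s-1}$. An $s$-cut is an $(s-1)$-cut. By the induction hypothesis the redex remains in $R_s$.
\item The cut subterm is the contracted redex. By safety the step is a $\delta_2$-step, and the two results coincide.
\end{itemize}
It follows that sequences of $s$-cuts commute with $\red_s$. Now let $N^*$ be obtained from $N\in S_s$ by $s$-cuts, and apply this to the reduction given by $(\dagger)$. We find that $N^*$ reduces to $b_0$, or to a term $PN''$ where $N''$ is obtained by $s$-cuts from an element of $S_s$. So the set of all such $N^*$ satisfies $(\dagger)$, and $S_s$ is closed under $s$-cuts. \qed
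\end{proof}

\begin{theorem}\label{prescribed}
Let $X$ be a non-empty r.e.\ set of closed $\beta$-normal forms. There is an r.e.\ $\lambda$-theory $\cT$, which equates no two distinct $\beta$-normal forms, such that for every $M\in\Lambda$,
\[
GM=_\cT M\quad\Longleftrightarrow\quad M=_\cT b\ \text{ for some }b\in X.
\]
\end{theorem}

\begin{proof}
Let $R$ be the least set of calls such that:
\begin{itemize}
\item[(1)] $Gb_0\in R$;
\item[(2)] $R$ is closed under substitution and under steps strictly inside its elements;
\item[(3)] $GM\in R$ whenever $M$ is certified.
\end{itemize}
In (2) and (3), steps and certificates refer to the system defined by $R$ itself. Each application of a clause depends on finitely many elements of $R$ and of $X$. Hence $R$ is r.e., and so is the theory $\cT$ of the system.

We show that $\bigcup_sR_s$ satisfies the three clauses. Clause (1) holds because $b_0\in S_0$, and (2) follows from Lemma~\ref{stages}(i). For (3), a certificate for $M$ is finite, so it is a certificate in some system $R_s$. In that system $M$ is a fixed point of $G$. If $M$ is convertible to $b_0$, then $M\in S_s$. If not, then by Corollary~\ref{sound} it is not convertible to any value. By Lemma~\ref{complete}, every term convertible to $M$ then reduces to some $PN$, with $P$ a head and $N$ convertible to $M$. So the conversion class of $M$ satisfies $(\dagger)$. In both cases $GM\in R_{s+1}$.

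Thus $R\subseteq\bigcup_sR_s$, and $R$ contains no $\delta_1$-redex. By (2) the system is regular, so by Lemma~\ref{cr} it equates no two distinct normal forms. Every value is a fixed point of $G$, by $\delta_1$ and (1). By Lemma~\ref{complete}, a fixed point $M$ is either equal to a value or certified. In the latter case (3) gives $M=_\cT GM=_\cT b_0$. \qed
\end{proof}

Both hypotheses on $X$ are necessary: every term has a fixed point, and in an r.e.\ theory the normal fixed points of a term form an r.e.\ set.

\begin{corollary}
There is a consistent r.e.\ $\lambda$-theory in which the fixed points of $G$ are exactly $\True$ and $\False$.
\end{corollary}

We do not know whether the theory in this corollary can be chosen finitely axiomatized.

\end{document}
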